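\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofstep}[2]{\par\smallskip\noindent Step~#1. \emph{#2}\ }
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\spanop}{span}
\title[An Urbano theorem for capillary minimal surfaces]
{An Urbano theorem for capillary minimal surfaces in the hemisphere at every contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
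\begin{abstract}
We study compact two-sided minimal surfaces in $\Sph^3$ that meet an
equator at a constant angle $\gamma$ and whose boundary has nonpositive
total geodesic curvature. For every $\gamma\in(0,\pi/2]$, exactly one such
surface, up to congruence, has Morse index four. It is an embedded
rotational annulus in the hemisphere. This removes the restriction
$\cos\gamma<2/5$ from a theorem of Zhu. The surfaces may be immersed and
of any topological type, and they need not bound a wetted region.

The same annulus is the only equality case of the bound $\lambda_2\leq-2$
for the second Jacobi eigenvalue of surfaces in this class that are not
totally geodesic. Without the condition on the boundary curvature,
uniqueness fails for angles near $\pi/2$. At the limiting angle zero, the
corresponding statement characterizes the Alt--Caffarelli cone.
\end{abstract}
\maketitle

\section{Introduction}
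A capillary minimal surface in the hemisphere $\Sph^3_+$ has boundary on
the equator and meets it at a constant angle $\gamma$. Such surfaces are
the links of capillary minimal cones in a half-space of $\R^4$.
Urbano~\cite{urbano} proved that a closed orientable minimal surface in
$\Sph^3$ that is not totally geodesic has index at least five, with
equality only for the Clifford torus. Zhu~\cite[Theorem~1.4]{zhu} showed
that the corresponding lower bound for capillary surfaces is four. He also
proved that a surface of index four is a rotational annulus, provided that
$\cos\gamma<2/5$ and
\begin{equation}\label{eq:sign}
 \int_{\partial\Sigma}k_g\leq0,
\end{equation}
where $k_g$ is the geodesic curvature of $\partial\Sigma$ in $\Sigma$.
He observed that a condition such as \eqref{eq:sign} should be necessary
for uniqueness, whereas the restriction on the angle appeared to be
technical. We confirm both expectations.

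Our setting is given in Definition~\ref{def:capillary}. Surfaces are
compact, connected, two-sided and immersed. They are not assumed to stay
in the hemisphere or to bound a wetted region. Congruence means equality
up to reparametrization and an orthogonal map fixing the pole.

\subsection{Rigidity at index four}
For each $\gamma\in(0,\pi/2]$ there is one embedded rotational annulus
$\Sigma_\gamma\subset\Sph^3_+$ with contact angle $\gamma$ that satisfies
\eqref{eq:sign}; see Theorem~\ref{thm:model}. The annulus $\Sigma_{\pi/2}$
is half of a Clifford torus.

\begin{theorem}\label{thm:index}
Let $\gamma\in(0,\pi/2]$, and let $\Sigma$ be a capillary minimal surface
with contact angle $\gamma$ that is not totally geodesic and satisfies
\eqref{eq:sign}. Then
\[
 \ind(\Sigma)=4
 \quad\Longleftrightarrow\quad
 \Sigma\text{ is congruent to }\Sigma_\gamma.
\]
In the equality case the immersion is an embedding. In every other case
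the index is at least five.
\end{theorem}

Condition \eqref{eq:sign} is automatic when $\gamma=\pi/2$. By
\eqref{eq:flux}, it also holds when the vertical component of the normal
is nonnegative, and in particular when the cone over $\Sigma$ is a graph
or a multigraph. Theorem~\ref{thm:index} follows from a statement about
the eigenvalues $\lambda_1<\lambda_2\leq\cdots$ of the index form.

\begin{theorem}\label{thm:spectral}
Under the hypotheses of Theorem~\ref{thm:index}, one has
$\lambda_2\leq-2$, with equality if and only if $\Sigma$ is congruent to
$\Sigma_\gamma$.
\end{theorem}

The main difficulty is to exclude positive genus when $\gamma$ is small.
We show that a surface of genus $g$ with $\lambda_2=-2$ satisfies
\begin{equation}\label{eq:intro-area}
 2\pi<|\Sigma|\leq2\pi(2-g).
\end{equation}
Neither the contact angle nor the number of boundary components appears
in \eqref{eq:intro-area}. Urbano's method takes conformal images of
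$\Sigma$ as test maps. We use instead a branched cover of the spherical
cap of radius $\gamma$, as in the Steklov bounds of Fraser and
Schoen~\cite{fs11} and Lima and Menezes~\cite{lm}. We combine it with two
integral inequalities, one for the height and one for the vertical
component of the normal. Once $\Sigma$ is known to be an annulus, we adapt
the symmetry argument of~\cite{fs16,lm} to its Gauss map.

\subsection{The rotational annuli}
An annulus of revolution is an immersion of $[-T,T]\times\R/2\pi\Z$ of the
form
\begin{equation}\label{eq:revolution}
 x(t,\theta)=\bigl(r(t)\cos\theta,\ r(t)\sin\theta,\ y(t),\ z(t)\bigr),
\end{equation}
where $r>0$, and where the height $z$ is positive on $(-T,T)$.

\begin{theorem}\label{thm:model}
For each $\gamma\in(0,\pi/2]$ there is, up to congruence, exactly one
capillary minimal annulus of revolution $\Sigma_\gamma$ with contact angle
$\gamma$ that satisfies \eqref{eq:sign}. It is embedded, and
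\[
 \ind(\Sigma_\gamma)=4,\qquad \nul(\Sigma_\gamma)=2.
\]
For every $\gamma<\pi/2$ sufficiently close to $\pi/2$, there is a second
embedded capillary minimal annulus of revolution with contact angle
$\gamma$ and index four. It has $k_g>0$.
\end{theorem}

Much of the first assertion is known in other forms. Firester and
Tsiamis~\cite[Section~5.2]{ft} treat the uniqueness of axisymmetric
capillary cones. Under the polar duality of Naff and Zhu~\cite{nz},
$\Sigma_\gamma$ corresponds to a rotational free boundary annulus in a
spherical cap, whose index was computed by Medvedev~\cite{medvedev}. The
second family appears numerically in~\cite{nz}; see \cite{oliveira} for
free boundary annuli of revolution in large caps. We give a direct proof
of Theorem~\ref{thm:model}.

\subsection{The one-phase limit and scope}
As $\gamma\to0$, capillary cones are modeled on homogeneous solutions of
the one-phase Bernoulli problem. In $\R^3$, these correspond to smooth
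connected domains $\Omega\subset\Sph^2$ carrying a solution of
\begin{equation}\label{eq:one-phase}
 \Delta u=-2u,\quad u>0\quad\text{in }\Omega,\qquad
 u=0,\quad|\nabla u|=1\quad\text{on }\partial\Omega.
\end{equation}
The index form becomes
\[
 Q_\Omega(f)=\int_\Omega\bigl(|\nabla f|^2-2f^2\bigr)
             +\int_{\partial\Omega}k_gf^2.
\]
Here the genus is zero from the start, and the classification is a short
consequence of~\cite{fs16}.

\begin{theorem}\label{thm:one-phase}
If $(\Omega,u)$ solves \eqref{eq:one-phase} and $\Omega$ is not a
hemisphere, then $Q_\Omega$ has index at least four. Equality holds
exactly for the link of the Alt--Caffarelli cone.
\end{theorem}

We do not classify capillary surfaces of index four with
$\int_{\partial\Sigma}k_g>0$. Our results also do not settle the index four
conjecture for free boundary minimal surfaces in the Euclidean ball, for
which we refer to~\cite{devyver,tran,tran26}.

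\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation.
Sections~\ref{sec:vertical}--\ref{sec:topology} prove
\eqref{eq:intro-area} and determine the topology.
Sections~\ref{sec:variations} and~\ref{sec:rotational} treat annuli.
Theorems~\ref{thm:index} and~\ref{thm:spectral} are proved in
Section~\ref{sec:rigidity}, and Theorem~\ref{thm:one-phase} in
Section~\ref{sec:one-phase}.

\section{Preliminaries}\label{sec:prelim}
Let $e=e_4$ be the pole of $\Sph^3_+=\{x\in\Sph^3:x_4\geq0\}$. We identify
$e^\perp$ with $\R^3$ and the equator with $\Sph^2$. The horizontal part of
$v\in\R^4$ is $v_h=(v_1,v_2,v_3)$. Throughout,
\[
 c=\cos\gamma\in[0,1),\qquad s=\sin\gamma\in(0,1].
\]
Integrals are taken with respect to induced area or length unless another
measure is displayed.

\subsection{Capillary surfaces}
\begin{definition}\label{def:capillary}
A capillary minimal surface with contact angle $\gamma$ is a smooth
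minimal immersion $x:\Sigma\to\Sph^3$ of a compact connected surface with
nonempty boundary, together with a unit normal $\nu$, such that
\begin{equation}\label{eq:capillary}
 x_4=0,\qquad e=c\nu-s\eta\qquad\text{on }\partial\Sigma.
\end{equation}
Here $\eta$ is the outward unit conormal.
\end{definition}

Such a surface is orientable. We write $g$ for its genus, $b$ for the
number of boundary components, and $\chi=2-2g-b$. The shape operator is
$A=d\nu$. For $v\in\R^4$, the functions $x_v=\ip xv$ and $\nu_v=\ip\nu v$
satisfy
\begin{equation}\label{eq:laplace}
 \nabla x_v=v^\top,\qquad\nabla\nu_v=Av^\top,\qquad
 \Delta x_v=-2x_v,\qquad\Delta\nu_v=-|A|^2\nu_v.
\end{equation}
We abbreviate $z=x_4$ and $p=\nu_4$. Since $A^2=\frac12|A|^2I$,
\begin{equation}\label{eq:gradients}
 |\nabla z|^2=1-z^2-p^2,\qquad
 |\nabla p|^2=\tfrac12|A|^2(1-z^2-p^2).
\end{equation}

Let $\tau$ be a unit tangent to $\partial\Sigma$. Differentiating $p=c$
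along the boundary gives $\ip{A\tau}{\eta}=0$. We may therefore define a
function $k$ on $\partial\Sigma$ by
\[
 A\tau=-sk\,\tau,\qquad A\eta=sk\,\eta.
\]
With $k_g=-\ip{D_\tau\tau}{\eta}$, one has
$D_\tau\tau=-x-k_g\eta+sk\nu$. This vector is orthogonal to $e$. Moreover,
\eqref{eq:capillary} gives $s\eta_h=c\nu_h$. Hence
\begin{equation}\label{eq:boundary}
 k_g=-ck,\qquad \partial_\eta z=-s,\qquad \partial_\eta p=-s^2k,\qquad
 \partial_\eta\nu_h=-k_g\nu_h.
\end{equation}
Integrating $\Delta z$, $\Delta p$ and $x_h\Delta z-z\Delta x_h$ now yields
\begin{equation}\label{eq:flux}
 2\int_\Sigma z=s|\partial\Sigma|,\qquad
 \int_\Sigma|A|^2p=s^2\int_{\partial\Sigma}k,\qquad
 \int_{\partial\Sigma}x_h=0.
\end{equation}

From now on $\Sigma$ is not totally geodesic. Its Hopf differential is
holomorphic, nonzero, and real along the boundary. By Schwarz reflection
its zeros, which are the zeros of $A$, are isolated up to the boundary.
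In particular, $k\not\equiv0$.

\subsection{The index form}
The second variation of the capillary energy is
\[
 Q(f)=\int_\Sigma\bigl(|\nabla f|^2-(|A|^2+2)f^2\bigr)
      +\int_{\partial\Sigma}k_gf^2,\qquad f\in H^1(\Sigma).
\]
See \cite{rs,nz}; we have used \eqref{eq:boundary} to rewrite the boundary
coefficient $-\cot\gamma\,\ip{A\eta}{\eta}$ as $k_g$. The index and nullity
of $\Sigma$ are those of $Q$, and $\lambda_j$ are its eigenvalues relative
to $L^2(\Sigma)$. We will mostly use the shifted form
\begin{equation}\label{eq:S}
 S(f)=Q(f)+2\int_\Sigma f^2
     =\int_\Sigma\bigl(|\nabla f|^2-|A|^2f^2\bigr)
       +\int_{\partial\Sigma}k_gf^2.
\end{equation}
The associated bilinear forms are denoted by the same letters. For a
vector-valued function, $S$ is summed over the components.

The next lemma is the lower bound in~\cite{zhu}.

\begin{lemma}\label{lem:four}
The functions $\nu_1,\nu_2,\nu_3$ are linearly independent elements of
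$\ker S$. Consequently $\lambda_1<\lambda_2\leq-2$ and
$\ind(\Sigma)\geq4$. The equality $\lambda_2=-2$ is equivalent to
$\ind S=1$, and it holds whenever $\ind(\Sigma)=4$.
\end{lemma}
\begin{proof}
The three functions lie in $\ker S$ by \eqref{eq:laplace} and
\eqref{eq:boundary}. If $\nu_v\equiv0$, then $Av^\top=0$, so $v^\top=0$ on
a dense set. Thus $v=x_vx$ everywhere, which forces $v=0$. It follows that
$-2$ is an eigenvalue of $Q$ of multiplicity at least three. The remaining
assertions hold because the first eigenvalue is simple.
\end{proof}

\begin{lemma}\label{lem:linearization}
Let $x_\varepsilon$ be a smooth family of minimal immersions with boundary
on the equator and $x_0=x$. Then $f=\ip{\dot x}{\nu}$ satisfies
\[
 \Delta f+(|A|^2+2)f=0\quad\text{in }\Sigma,\qquad
 s(\partial_\eta f+k_gf)=\dot p\quad\text{on }\partial\Sigma.
\]
In particular, $f\in\ker Q$ if the contact angle is stationary at
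$\varepsilon=0$.
\end{lemma}
\begin{proof}
The interior equation is the Jacobi equation. Write $\dot x=f\nu+\xi$ with
$\xi$ tangent. Then $\dot\nu=-\nabla f+A\xi-fx$. On the boundary,
$\dot z=0$ gives $s\ip\xi\eta=cf$, and therefore
\[
 \dot p=s\,\partial_\eta f-s^2k\ip\xi\eta=s(\partial_\eta f-ckf).
 \qedhere
\]
\end{proof}

\section{The vertical component of the normal}\label{sec:vertical}
The function $p$ solves the same interior equation as $\nu_1,\nu_2,\nu_3$,
but it fails the boundary condition. This failure identifies a hyperplane
on which $S$ is nonnegative. The algebraic step is a form of a lemma of
Matinpour~\cite[Lemma~13.1]{matinpour}; compare the use of the support
function in~\cite{devyver,tran}.

\begin{lemma}\label{lem:algebra}
Let $B$ be a symmetric bilinear form of index one. If $B(w,w)\leq0$ and
$w\notin\ker B$, then $B(v,v)\geq0$ whenever $B(v,w)=0$.
\end{lemma}
\begin{proof}
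Suppose that $B(v,w)=0$ and $B(v,v)<0$. Choose $f$ with $B(w,f)<0$. After
subtracting a multiple of $v$, we may assume that $B(v,f)=0$. For small
$\varepsilon>0$, the vector $w+\varepsilon f$ is negative for $B$ and
orthogonal to $v$. The index is then at least two.
\end{proof}

\begin{proposition}\label{prop:vertical}
Assume \eqref{eq:sign} and $\ind S=1$. Then
\begin{equation}\label{eq:poincare}
 S(f)\geq0\qquad\text{for all }f\in H^1(\Sigma)\text{ with }
 \int_{\partial\Sigma}kf=0.
\end{equation}
In particular, $S\geq0$ on $H^1_0(\Sigma)$. Moreover, after replacing $\nu$
by $-\nu$ if necessary when $c=0$,
\begin{equation}\label{eq:graphical}
 p>c\quad\text{in the interior of }\Sigma,\qquad
 k>0\quad\text{on }\partial\Sigma.
\end{equation}
\end{proposition}
\begin{proof}
\proofstep{1}{Find the nonnegative hyperplane.}
Green's formula and \eqref{eq:boundary} give
\begin{equation}\label{eq:Sp}
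 S(p,f)=\int_{\partial\Sigma}(\partial_\eta p+k_gp)f
       =-\int_{\partial\Sigma}kf,\qquad
 S(p)=\int_{\partial\Sigma}k_g\leq0.
\end{equation}
Since $k\not\equiv0$, the function $p$ is not in $\ker S$.
Lemma~\ref{lem:algebra} proves \eqref{eq:poincare}.

\proofstep{2}{Determine the sign of $p-c$.}
Suppose that $c>0$, and put $f=(c-p)^+\in H^1_0(\Sigma)$. Then
\[
 0\leq S(f)=S(c-p,f)=-c\int_\Sigma|A|^2f,
\]
so $p\geq c$. If $c=0$, then $p\in H^1_0(\Sigma)$ and $S(p)=0$. Thus $p$ is
a first Dirichlet eigenfunction of $S$, and we choose $\nu$ so that
$p\geq0$.

In both cases $p-c$ is nonnegative and superharmonic, and it vanishes on
the boundary. It is not identically zero because $k\not\equiv0$. The strong
maximum principle and the Hopf lemma give \eqref{eq:graphical}.
\end{proof}

\section{Area and curvature inequalities}\label{sec:area}
This section uses only \eqref{eq:graphical}. Put
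\[
 E=\frac12\int_\Sigma|A|^2,\qquad \Lambda=\int_{\partial\Sigma}k.
\]
The Gauss curvature is $1-\frac12|A|^2$, so the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
 |\Sigma|-2\pi\chi=E+c\Lambda.
\end{equation}
The Gauss map $\nu$ is a branched minimal immersion with free boundary in
the cap of radius $\gamma$ about $e$; see~\cite{lawson,nz}. Its area is $E$
and its boundary length is $s\Lambda$. The next lemma therefore consists of
linear isoperimetric inequalities for $x$ and $\nu$. Inequalities of the
second kind are known for free boundary submanifolds of spherical caps;
see the discussion in~\cite{oliveira}.

\begin{lemma}\label{lem:linear}
If \eqref{eq:graphical} holds, then
\begin{equation}\label{eq:linear}
 |\partial\Sigma|<|\Sigma|,\qquad (1-c)\Lambda\leq E.
\end{equation}
Consequently,
\begin{equation}\label{eq:sandwich}
 \Lambda\leq|\Sigma|-2\pi\chi\leq\frac E{1-c}.
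\end{equation}
\end{lemma}
\begin{proof}
\proofstep{1}{Test the equation for $z$.}
In the interior, \eqref{eq:gradients} and $p>c$ give
$0\leq|\nabla z|^2<s^2-z^2$. Hence $z/(s+z)$ is smooth on $\Sigma$ and
vanishes on the boundary. Multiplying $\Delta z=-2z$ by this function, we
obtain
\[
 \int_\Sigma\frac{2z^2}{s+z}
 =\int_\Sigma\frac{s|\nabla z|^2}{(s+z)^2}
 <\int_\Sigma\frac{s(s-z)}{s+z}.
\]
Since $s(s-z)-2z^2=(s+z)(s-2z)$, this says that
$2\int_\Sigma z<s|\Sigma|$. The first inequality follows from
\eqref{eq:flux}.

\proofstep{2}{Test the equation for $p$.}
Multiplying $\Delta p=-|A|^2p$ by $(p-c)/(1+p)$ gives
\[
 \int_\Sigma|A|^2\frac{p(p-c)}{1+p}
 =\int_\Sigma\frac{(1+c)|\nabla p|^2}{(1+p)^2}
 \leq\frac12\int_\Sigma|A|^2\frac{(1+c)(1-p)}{1+p}.
\]
Now $(1+c)(1-p)-2p(p-c)=(1+p)(1+c-2p)$. Together with \eqref{eq:flux}, this
yields
\[
 (1-c^2)\Lambda=\int_\Sigma|A|^2p\leq(1+c)E,
\]
which is the second inequality. Substituting it into \eqref{eq:GB}, first
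to eliminate $E$ and then to eliminate $\Lambda$, proves
\eqref{eq:sandwich}.
\end{proof}

\begin{proposition}\label{prop:lower}
If \eqref{eq:graphical} holds, then $|\Sigma|>2\pi$.
\end{proposition}
\begin{proof}
If $c=0$, reflection across the equator produces a closed immersed minimal
surface that is not totally geodesic. Its area exceeds $4\pi$ by the
monotonicity formula. We may therefore assume that $c>0$. By
\eqref{eq:linear}, we may also assume that $|\partial\Sigma|<2\pi$.

\proofstep{1}{Project to the equator.}
Since $z^2\leq1-p^2<1$, the map $\hat x=x_h/|x_h|:\Sigma\to\Sph^2$ is well
defined. A vector in the kernel of $d\hat x$ has the form
$\alpha x+\beta e$. It is orthogonal to $\nu$ and to $x$, so $p>0$ gives
first $\beta=0$ and then $\alpha=0$. Thus $\hat x$ is an immersion.

For the pulled-back metric, the outward conormal is
$\eta_h/|\eta_h|=\nu_h/s$. The boundary has geodesic curvature
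$-\ip{D_\tau\tau}{\nu_h}/s=-k$. If $W$ is the area of this metric, then
Gauss--Bonnet and \eqref{eq:sandwich} give
\[
 W=2\pi\chi+\Lambda\leq|\Sigma|.
\]
It remains to prove that $W>2\pi$.

\proofstep{2}{Enclose the boundary in small caps.}
A closed curve of length $L<2\pi$ in $\Sph^2$ lies in a closed cap of
radius $L/4$. Indeed, take two points that bisect its length. Let
$\delta<\pi$ be their distance and $o$ their midpoint. The distances
$d_1,d_2$ from a point $q$ of the curve to these two points satisfy
$d_1+d_2\leq L/2$ and $|d_1-d_2|\leq\delta$. Therefore
\[
 2\cos\frac\delta2\,\ip qo=\cos d_1+\cos d_2
 \geq2\cos\frac L4\cos\frac\delta2 .
\]

Enclose each boundary curve in this way. Whenever two caps meet, replace
them by one cap that contains both and whose radius is the sum of their
radii. We arrive at disjoint closed caps that contain $x(\partial\Sigma)$
and whose radii $\rho_i$ satisfy $\sum\rho_i<\pi/2$. Their total area is
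\[
 2\pi\sum_i(1-\cos\rho_i)\leq2\pi\Bigl(1-\cos\sum_i\rho_i\Bigr)<2\pi.
\]
The complement $U$ of the caps is connected and has area greater than
$2\pi$.

\proofstep{3}{Show that $U$ is covered.}
The map $\hat x:\hat x^{-1}(U)\to U$ is a proper local diffeomorphism, so
its image is empty or all of $U$. In the first case the connected set
$\hat x(\Sigma)$ lies in one cap, hence in an open hemisphere of $\Sph^2$.
This contradicts $\int_{\partial\Sigma}x_h=0$. Thus $W\geq|U|>2\pi$.
\end{proof}

\section{The topology in the equality case}\label{sec:topology}
We use the theorem of Ahlfors in the form proved by Gabard~\cite{gabard}.
A compact connected Riemann surface of genus $g$ with $b\geq1$ boundary
components admits a holomorphic branched covering onto the closed unit
disk, taking boundary to boundary, of degree at most $g+b$. The test maps
below are those used for free boundary surfaces in caps in~\cite{lm}.

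\begin{proposition}\label{prop:upper}
Assume \eqref{eq:sign} and $\ind S=1$. Then
\[
 E\leq2\pi(1-c)(g+b),\qquad |\Sigma|\leq2\pi(2-g).
\]
\end{proposition}
\begin{proof}
\proofstep{1}{Choose a balanced map onto a cap.}
Let $F$ be a branched covering onto the disk, of degree $d\leq g+b$. By
Proposition~\ref{prop:vertical}, arclength weighted by $k$ is a positive
measure on $\partial\Sigma$. Its image under $F$ has no atoms. By the
Szeg\H{o}--Hersch balancing argument \cite{hersch,fs11}, we can compose $F$
with an automorphism of the disk so that $\int_{\partial\Sigma}kF=0$.
Put $G=\tan(\gamma/2)F$ and
\[
 Y=\frac{(2\operatorname{Re}G,\ 2\operatorname{Im}G,\ 1-|G|^2)}{1+|G|^2}.
\]
This is a conformal branched covering of degree $d$ onto the cap
$\{Y_3\geq c\}\subset\Sph^2$, whose area is $2\pi(1-c)$. Since $|Y|=1$,
\begin{equation}\label{eq:SY}
 S(Y)=4\pi(1-c)d-2E+\int_{\partial\Sigma}k_g.
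\end{equation}

\proofstep{2}{Estimate the three components.}
On the boundary $Y_1+iY_2=sF$, so \eqref{eq:poincare} gives $S(Y_1)\geq0$
and $S(Y_2)\geq0$. The function $Y_3-p$ vanishes on the boundary. By
\eqref{eq:Sp} it is $S$-orthogonal to $p$, and hence
\[
 S(Y_3)=S(p)+S(Y_3-p)\geq S(p)=\int_{\partial\Sigma}k_g.
\]
The boundary integral cancels against the one in \eqref{eq:SY}, leaving
$E\leq2\pi(1-c)d$. Finally, \eqref{eq:sandwich} gives
\[
 |\Sigma|\leq2\pi(2-2g-b)+2\pi(g+b)=2\pi(2-g).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:annulus}
Assume \eqref{eq:sign} and $\ind S=1$. Then $\Sigma$ is an annulus.
\end{proposition}
\begin{proof}
\proofstep{1}{Exclude positive genus.}
Propositions~\ref{prop:vertical}, \ref{prop:lower} and~\ref{prop:upper}
prove \eqref{eq:intro-area}. Hence $g=0$.

\proofstep{2}{Exclude umbilic points.}
We use Cheng's nodal argument~\cite{cheng}. There is no umbilic on the
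boundary, because $k>0$. Suppose that $A(q)=0$ at an interior point.
Choose $v\in\R^3\setminus\{0\}$ with $\nu_v(q)=0$. Then $\nabla\nu_v(q)=0$
by \eqref{eq:laplace}. The nodal set of $\nu_v$ therefore divides a
neighborhood of $q$ into at least four sectors of alternating sign.

The function $\nu_v$ is a second eigenfunction of $Q$. By Courant's theorem
its positive and negative sets in the interior are both connected. Join
two positive sectors through the positive set and close the path at $q$.
This gives a simple closed curve with a negative sector on each side.
In genus zero the curve separates $\Sigma$, so the negative set is
disconnected, a contradiction.

\proofstep{3}{Count the boundary components.}
The eigenspaces of the negative principal curvature now form a smooth line
field on $\Sigma$, tangent to the boundary. The Poincar\'e--Hopf theorem
gives $\chi=0$, so $b=2$.
\end{proof}

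\section{Conformal variations of an annulus}\label{sec:variations}
Let $\Sigma$ be a capillary minimal annulus. Choose coordinates
$(t,\theta)\in[-T,T]\times\R/2\pi\Z$ in which the metric is
$r^2(dt^2+d\theta^2)$, where $r=r(t,\theta)>0$. The coefficient of the Hopf
differential is holomorphic and real on the boundary, hence constant.
Thus, for some constant $\mu\neq0$,
\begin{equation}\label{eq:weingarten}
 \nu_t=-\frac{\mu}{r^2}x_t,\qquad \nu_\theta=\frac{\mu}{r^2}x_\theta.
\end{equation}
Subscripts $t$ and $\theta$ denote derivatives. The following identity is
the comparison between the second variations of area and energy
\cite{em,fs16}, written for the Gauss map.

\begin{lemma}\label{lem:energy}
Let $f,\xi,\zeta$ be smooth functions with $\xi=0$ on $\partial\Sigma$, and
put $V=fx+\xi\nu_t+\zeta\nu_\theta$. Then $V_4=0$ on $\partial\Sigma$, and
\begin{equation}\label{eq:energy}
 S(V)=Q(f)+\int\frac{\mu^2}{r^2}
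 \left[\Bigl(\xi_t-\zeta_\theta-\frac{2r^2f}{\mu}\Bigr)^2
       +(\xi_\theta+\zeta_t)^2\right]dt\,d\theta.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion holds because $z$, $\xi$ and $p_\theta$ vanish on the
boundary.

\proofstep{1}{Differentiate $V$.}
Put $e^{2\omega}=\mu^2/r^2=|\nu_t|^2=|\nu_\theta|^2$, and let $\nabla_0$,
$\operatorname{div}_0$ and $\Delta_0$ refer to the flat metric. Then
$|A|^2r^2=2e^{2\omega}$, and the Gauss equation is
$\Delta_0\omega=r^2-e^{2\omega}$. The structure equations of $\nu$ are
\begin{align*}
 \nu_{tt}&=\omega_t\nu_t-\omega_\theta\nu_\theta-e^{2\omega}\nu+\mu x,\\
 \nu_{t\theta}&=\omega_\theta\nu_t+\omega_t\nu_\theta,\\
 \nu_{\theta\theta}&=-\omega_t\nu_t+\omega_\theta\nu_\theta
                     -e^{2\omega}\nu-\mu x.
\end{align*}
With $h=r^2f/\mu$, they give
\begin{align*}
 V_t&=(f_t+\mu\xi)x-e^{2\omega}\xi\nu+(N_{11}-h)\nu_t+N_{12}\nu_\theta,\\
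 V_\theta&=(f_\theta-\mu\zeta)x-e^{2\omega}\zeta\nu
           +N_{21}\nu_t+(N_{22}+h)\nu_\theta,
\end{align*}
where, in terms of $\alpha=e^\omega\xi$ and $\beta=e^\omega\zeta$,
\[
 N=e^{-\omega}
 \begin{pmatrix}
  \alpha_t+\beta\omega_\theta&\beta_t-\alpha\omega_\theta\\
  \alpha_\theta-\beta\omega_t&\beta_\theta+\alpha\omega_t
 \end{pmatrix}.
\]
In particular, $N_{11}-N_{22}=\xi_t-\zeta_\theta$ and
$N_{12}+N_{21}=\xi_\theta+\zeta_t$, while
\[
 2e^{2\omega}\det N
 =2(\alpha_t\beta_\theta-\alpha_\theta\beta_t)
  +\ip{\nabla_0\omega}{\nabla_0(\alpha^2+\beta^2)}.
\]

\proofstep{2}{Separate the divergence terms.}
Every real $2\times2$ matrix satisfies
$|M|^2=(M_{11}-M_{22})^2+(M_{12}+M_{21})^2+2\det M$. Apply this to
$M=N+\operatorname{diag}(-h,h)$. If $\mathcal R$ denotes the integrand in
\eqref{eq:energy}, the result is
\begin{align*}
 |\nabla_0V|^2-2e^{2\omega}|V|^2
 ={}&|\nabla_0f|^2-2(r^2+e^{2\omega})f^2+\mathcal R
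      +2\mu\bigl((f\xi)_t-(f\zeta)_\theta\bigr)\\
   &+2(\alpha_t\beta_\theta-\alpha_\theta\beta_t)
     +\operatorname{div}_0\bigl((\alpha^2+\beta^2)\nabla_0\omega\bigr).
\end{align*}
The term with the factor $2\mu$ and the Jacobian both integrate to zero,
since $\xi=\alpha=0$ on the boundary. Also
$k_g=\partial_\eta\log r=-\partial_\eta\omega$, so the last term integrates
to $-\int_{\partial\Sigma}k_g\beta^2$. Adding the boundary term
$\int_{\partial\Sigma}k_g(f^2+\beta^2)$ of $S(V)$ proves \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:lift}
There is a linear map $f\mapsto V^f$, from smooth functions with
$\int_\Sigma f=0$ to smooth $\R^4$-valued functions, such that
$\ip{V^f}{x}=f$, $\ip{V^f}{\nu}=0$, $V^f_4=0$ on $\partial\Sigma$, and
\begin{equation}\label{eq:lift}
 S(V^f)=S(V^f+\nu_\theta)=Q(f).
\end{equation}
\end{lemma}
\begin{proof}
Let $h=r^2f/\mu$, and solve $\Delta_0\xi=2h_t$ with $\xi=0$ on the boundary.
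The one-form $-\xi_\theta\,dt+(\xi_t-2h)\,d\theta$ is closed. Averaging its
period over $t\in[-T,T]$ gives $-(T\mu)^{-1}\int_\Sigma f=0$. It therefore
has a unique primitive $\zeta$ of mean zero. Both squares in
\eqref{eq:energy} vanish for the pair $(\xi,\zeta)$, and also for
$(\xi,\zeta+1)$. Take $V^f=fx+\xi\nu_t+\zeta\nu_\theta$.
\end{proof}

For an $\R^4$-valued function $V$, put
\[
 \ell(V)=\int_{\partial\Sigma}kV_h\in\R^3.
\]
When \eqref{eq:poincare} holds, it has the following consequence:
\begin{equation}\label{eq:componentwise}
 \ell(V)=0\ \text{ and }\ V_4|_{\partial\Sigma}=0
 \quad\Longrightarrow\quad S(V_j)\geq0\ \text{ for }j=1,\ldots,4.
\end{equation}

\begin{proposition}\label{prop:symmetry}
A capillary minimal annulus satisfying \eqref{eq:sign} and $\ind S=1$ is
congruent to an annulus of revolution.
\end{proposition}
\begin{proof}
\proofstep{1}{Show that $p_\theta=0$.}
By Lemma~\ref{lem:four}, $Q$ is negative definite on a three-dimensional
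space $\mathcal N$ of smooth functions of mean zero. The map
$f\mapsto\ell(V^f)$ is injective on $\mathcal N$, by \eqref{eq:lift} and
\eqref{eq:componentwise}. It is therefore onto $\R^3$. Choose
$f\in\mathcal N$ with $\ell(V^f+\nu_\theta)=0$. Then
\[
 0\leq S(V^f+\nu_\theta)=Q(f),
\]
so $f=0$. Thus $\ell(\nu_\theta)=0$ and $S(\nu_\theta)=0$. By
\eqref{eq:componentwise}, $S$ vanishes on each component of $\nu_\theta$.
In particular, $p_\theta$ minimizes the nonnegative form $S$ on
$H^1_0(\Sigma)$, so it does not change sign. Its integral over each circle
$\{t=\text{const}\}$ with respect to $d\theta$ is zero. Hence $p_\theta=0$.

\proofstep{2}{Find the rotation.}
By \eqref{eq:weingarten}, $z_\theta=0$. The equation $z_{tt}=-2r^2z$ then
shows that $r$ is independent of $\theta$ wherever $z\neq0$. The zeros of
$z(t)$ are isolated, so this holds everywhere. Both fundamental forms are
now invariant under translation in $\theta$. Since $x(\Sigma)$ spans
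$\R^4$, there is a unique one-parameter group $R_\sigma\in\mathrm{SO}(4)$
with $x(t,\theta+\sigma)=R_\sigma x(t,\theta)$. It fixes $e$, because
$z_\theta=0$, and $R_{2\pi}=I$. Using $\ip{x_t}{x_\theta}=0$ and suitable
coordinates in $\R^3$, we obtain
\[
 x=\Bigl(\frac rj\cos j\theta,\ \frac rj\sin j\theta,\ y(t),\ z(t)\Bigr)
\]
for an integer $j\geq1$.

\proofstep{3}{Count nodal domains.}
The function $\nu_2$ is a multiple of $\sin j\theta$ by a function of $t$.
It has at least $2j$ nodal domains, so Courant's theorem gives $j=1$.
The third component of the normal is then $\nu_3=\pm r(z/r)'$; see
\eqref{eq:normal} below. If $z$ had a zero in $(-T,T)$, Rolle's theorem
would give two interior zeros of $\nu_3(t)$, and hence at least three nodal
domains. Therefore $z$ has no interior zero. It is positive because
$\partial_\eta z<0$.
\end{proof}

\section{The rotational annuli}\label{sec:rotational}
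Minimal surfaces of revolution in $\Sph^3$ were described by
Otsuki~\cite{otsuki}. We use a parameter in which the contact angle is
explicit.

\subsection{The profile curves}
The map \eqref{eq:revolution} into $\Sph^3$ is conformal and minimal
exactly when
\[
 r'^2+y'^2+z'^2=r^2,\qquad r''=r-2r^3,\qquad (y,z)''=-2r^2(y,z).
\]
The quantity $m=y'z-yz'$ is then constant. It is nonzero unless the surface
is totally geodesic, and a reflection makes it positive. Write
$(y,z)=\varrho(\sin\phi,\cos\phi)$, where $\varrho=\sqrt{1-r^2}$. The
equations become
\begin{equation}\label{eq:profile}
 r''=r-2r^3,\qquad r'^2=r^2\varrho^2-m^2,\qquad \phi'=m/\varrho^2,
\end{equation}
so $0<m\leq\frac12$. A unit normal is
\begin{equation}\label{eq:normal}
 \nu=\frac1r\bigl(-m\cos\theta,\ -m\sin\theta,\ r'z-rz',\ ry'-r'y\bigr).
\end{equation}

For $a\in\R$, put $m=1/(2\sqrt{1+a^2})$ and define functions of $\psi\in\R$
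by
\begin{equation}\label{eq:param}
 r^2=\frac12\left(1+\frac{a\cos\psi}{\sqrt{1+a^2\cos^2\psi}}\right),
 \qquad d\phi=r\,d\psi,\qquad dt=\frac{r\varrho^2}{m}\,d\psi.
\end{equation}
Direct differentiation gives
\begin{equation}\label{eq:slope}
 r\varrho=\frac1{2\sqrt{1+a^2\cos^2\psi}},\qquad
 \frac{r'}{r\varrho}=-\frac{a\sin\psi}{\sqrt{1+a^2}},
\end{equation}
where the prime still means $d/dt$. These formulas imply
\eqref{eq:profile}. For given $m$, the second equation in
\eqref{eq:profile} describes a single periodic orbit with $r>0$, or a rest
point if $m=\frac12$. Hence every solution is given by \eqref{eq:param}
with $a\geq0$, up to additive constants in $t$ and $\phi$.

We have $r<1$ and $r(\psi)+r(\psi+\pi)=r+\varrho>1$. It follows that
\begin{equation}\label{eq:length}
 \int_{\psi_-}^{\psi_+}r\,d\psi=\pi
 \quad\Longrightarrow\quad \pi<\psi_+-\psi_-<2\pi.
\end{equation}
Let $\psi_a\in(\pi/2,\pi)$ be determined by
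$\int_0^{\psi_a}r\,d\psi=\pi/2$. Let $C_a$ be the surface obtained from
$|\psi|\leq\psi_a$, with $t=\phi=0$ at $\psi=0$. It depends smoothly on $a$.
It is embedded in $\Sph^3_+$, since $\phi$ increases from $-\pi/2$ to
$\pi/2$. At a zero of $z$ with $y=\pm\varrho$, formula \eqref{eq:normal}
gives $p=\mp r'/(r\varrho)$. Thus on both boundary circles of $C_a$,
\begin{equation}\label{eq:angle}
 p=c(a):=\frac{a\sin\psi_a}{\sqrt{1+a^2}},\qquad
 k_g=\partial_\eta\log r=-\frac{\varrho}{r}\,c(a).
\end{equation}
So $C_a$ is a capillary minimal annulus with $\cos\gamma=|c(a)|$, where the
normal is reversed if $a<0$. It satisfies \eqref{eq:sign} exactly when
$a\geq0$.

\begin{lemma}\label{lem:classification}
A capillary minimal annulus of revolution satisfying \eqref{eq:sign} is
congruent to $C_a$ for some $a\geq0$.
\end{lemma}
\begin{proof}
If $m=0$, then $y$ is a constant multiple of $z$. Hence $r=1$ at both ends
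and $r<1$ in between, which is impossible for $r'^2=r^2\varrho^2$ with
$r>0$. The profile is therefore given by \eqref{eq:param}, with $a\geq0$,
on an interval $[\psi_-,\psi_+]$. On this interval $\phi$ increases by
exactly $\pi$, so \eqref{eq:length} applies. By \eqref{eq:slope},
\[
 c\sqrt{1+a^2}=a|\sin\psi_-|=a|\sin\psi_+|.
\]
The two sines cannot both vanish, by \eqref{eq:length}. If $c=0$, it
follows that $a=0$, and the surface is $C_0$.

If $c>0$, then $a>0$. The function $k$ has a constant sign by
\eqref{eq:weingarten}, so \eqref{eq:sign} gives $\partial_\eta r<0$ on both
circles. Hence $\sin\psi_+=-\sin\psi_->0$. In the identity
\[
 0=\sin\psi_++\sin\psi_-
  =2\sin\frac{\psi_++\psi_-}2\cos\frac{\psi_+-\psi_-}2,
\]
the cosine is nonzero by \eqref{eq:length}. The midpoint of the interval is
thus a multiple of $\pi$, and it is an even multiple because
$\sin\psi_+>0$. After a translation, the interval is $[-\psi_a,\psi_a]$.
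\end{proof}

\subsection{Index and nullity}
By Lemma~\ref{lem:linearization}, the normal components of the rotations
fixing $e$ lie in $\ker Q$. On $C_a$ they span the two-dimensional space
\[
 \mathcal K=\spanop\{f_0\cos\theta,\ f_0\sin\theta\},\qquad
 f_0=r'z-rz'+my/r.
\]
Note that $f_0>0$ at $\psi=\psi_a$.

\begin{proposition}\label{prop:model-index}
For $a\geq0$, the annulus $C_a$ has index four and $\ker Q=\mathcal K$.
\end{proposition}
\begin{proof}
The surface $C_0$ has the flat metric $\frac12(d\phi^2+d\theta^2)$, with
$|\phi|\leq\pi/2$, $|A|^2=2$ and $k_g=0$. Its eigenvalues are
$2(i^2+j^2)-4$ for integers $i\geq0$ and $j\in\Z$. This proves the
proposition for $a=0$. Assume now that $a>0$.

\proofstep{1}{Compute the index and kernel of $S$.}
Expand in Fourier modes $e^{ij\theta}$. On each mode $S$ is a regular
Sturm--Liouville form with Robin conditions, and it increases strictly with
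$|j|$. For $|j|=1$, the profile $m/r$ of $\nu_1$ is a positive element of
the kernel. This mode is therefore nonnegative, and the modes $|j|\geq2$
are positive. For $j=0$, the function $\nu_3$ is odd in $t$ and satisfies
\begin{equation}\label{eq:monotone}
 (r\nu_3)'=r''z-rz''=rz>0\qquad\text{in the interior}.
\end{equation}
It has exactly one zero, so it is the second eigenfunction of this mode.
Thus $\ind S=1$ and $\ker S=\spanop\{\nu_1,\nu_2,\nu_3\}$. In particular,
\eqref{eq:poincare} and \eqref{eq:componentwise} hold.

\proofstep{2}{Pass from $S$ to $Q$.}
Let $\mathcal E$ be the span of the eigenfunctions of $Q$ with nonpositive
eigenvalues. Put
\[
 \mathcal E_0=\Bigl\{f\in\mathcal E:\int_\Sigma f=0,\ \ell(V^f)=0\Bigr\}.
\]
This subspace has codimension at most four in $\mathcal E$. For
$f\in\mathcal E_0$, equations \eqref{eq:lift} and \eqref{eq:componentwise}
give $S(V^f_j)=0$ for every $j$.

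The form $S$ is nonnegative on the $S$-orthogonal complement of $p$. This
complement contains each $V^f_j$, and together with $p$ it spans
$H^1(\Sigma)$, since $S(p)<0$. Therefore $V^f_j\in\ker S$. The functions
$\nu_1,\nu_2,\nu_3$ remain independent on the boundary, so $V^f_4=0$.
Hence $V^f=(M\nu_h,0)$ for a constant $3\times3$ matrix $M$.

The relation $\ip{V^f}{\nu}=0$ gives $\ip{M\nu_h}{\nu_h}=0$. By
\eqref{eq:normal} and \eqref{eq:monotone}, the directions of $\nu_h$ fill
an open subset of $\Sph^2$. Thus $M$ is skew-symmetric, and
$f=\ip{M\nu_h}{x_h}$ belongs to $\mathcal K$. We conclude that
$\dim\mathcal E\leq6$. Since the index is at least four and
$\mathcal K\subset\ker Q$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
For the first assertion, Lemma~\ref{lem:classification} and
Proposition~\ref{prop:model-index} leave only one point to check. We must
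show that $a\mapsto c(a)$ is a bijection from $[0,\infty)$ onto $[0,1)$.

\proofstep{1}{The function $c$ is strictly increasing.}
Suppose that $dc/da=0$ at some $a>0$. The normal speed $f$ of the family
$C_a$ then lies in $\ker Q=\mathcal K$, by Lemma~\ref{lem:linearization}.
It is independent of $\theta$, so $f=0$. On the circle $\psi=0$ the
function $r$ has a maximum, and a tangential motion does not change it to
first order. However, $\partial_ar>0$ there by \eqref{eq:param}. This is a
contradiction. Since $c(0)=0$ and $c(a)>0$ for $a>0$, the function $c$ is
strictly increasing.

\proofstep{2}{The function $c$ tends to one.}
On $[0,\pi/2]$ we have $r^2\geq\frac12$, so
$1-r\leq\varrho^2\leq2r^2\varrho^2$. Everywhere, $r\geq r\varrho$. For fixed
$\varepsilon>0$, formula \eqref{eq:slope} gives
\[
 \int_0^{\pi/2}(1-r)\,d\psi\leq\frac{\pi}{4\sqrt{1+a^2}},\qquad
 \int_{\pi/2}^{\pi/2+\varepsilon}r\,d\psi
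 \geq\frac{\operatorname{arsinh}(a\varepsilon)}{2a}.
\]
For large $a$ the second integral exceeds the first, so
$\psi_a<\pi/2+\varepsilon$. Hence $\psi_a\to\pi/2$ and $c(a)\to1$. We set
$\Sigma_\gamma=C_a$, where $a\geq0$ and $c(a)=\cos\gamma$.

\proofstep{3}{Construct the second annulus.}
The eigenvalues of $C_a$ depend continuously on $a$. For small $|a|$ they
satisfy $\lambda_4<0<\lambda_7$. Since $\mathcal K\subset\ker Q$, it follows
that $\lambda_5=\lambda_6=0$ and that the index is four. For $a<0$ one has
$k_g>0$ by \eqref{eq:angle}. As $a$ ranges over a small interval
$(-\varepsilon,0)$, the number $|c(a)|$ takes every sufficiently small
positive value.
\end{proof}

\section{Rigidity at index four}\label{sec:rigidity}
\begin{proof}[Proof of Theorems~\ref{thm:spectral} and~\ref{thm:index}]
Lemma~\ref{lem:four} gives $\lambda_2\leq-2$ and $\ind(\Sigma)\geq4$. It
also shows that index four implies $\lambda_2=-2$.

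Suppose that $\lambda_2=-2$, so that $\ind S=1$. Then $\Sigma$ is an annulus
by Proposition~\ref{prop:annulus}, and it is congruent to an annulus of
revolution by Proposition~\ref{prop:symmetry}. Theorem~\ref{thm:model}
identifies it with the embedded annulus $\Sigma_\gamma$.

Finally, $\Sigma_\gamma$ has index four by Theorem~\ref{thm:model}. The
three conditions $\ind(\Sigma)=4$, $\lambda_2=-2$, and congruence to
$\Sigma_\gamma$ are therefore equivalent.
\end{proof}

\section{Homogeneous one-phase solutions}\label{sec:one-phase}
We use the correspondence between solutions of \eqref{eq:one-phase} and
branched free boundary minimal surfaces in the unit ball
\cite{souam,np}. Under this correspondence, the Alt--Caffarelli
solution~\cite{ac} is the support function of the critical catenoid. Two
facts about that surface are needed. It is the only immersed free boundary
minimal annulus in the ball whose coordinate functions are first Steklov
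eigenfunctions~\cite{fs16}, and its Morse index is
four~\cite{devyver,sz,tran}.

\begin{proof}[Proof of Theorem~\ref{thm:one-phase}]
\proofstep{1}{Find three eigenfunctions.}
Let $x$ be the position vector of $\Sph^2$, and put $X=\nabla u+ux$. This
is the gradient of the one-homogeneous harmonic extension of $u$, so its
components are harmonic on $\Omega$. Its differential is the symmetric
trace-free Codazzi tensor $M=\nabla^2u+uI$. Since $\Omega$ is not a
hemisphere, $M\not\equiv0$, and its zeros are isolated. As in
Lemma~\ref{lem:four}, the components of $X$ are linearly independent.

On the boundary, $X=-\eta$. Differentiating gives $M\tau=-k_g\tau$, and
hence $\partial_\eta X=-k_gX$. The Hopf lemma for the subharmonic function
$|X|^2$ shows that $k_g<0$. The three components of $X$ are eigenfunctions
of $Q_\Omega$ with eigenvalue $-2$. The first eigenvalue is simple, so the
index is at least four.

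\proofstep{2}{Treat the equality case.}
If the index is four, these components are second eigenfunctions. Steps~2
and~3 of Proposition~\ref{prop:annulus} apply with $X$ and $M$ in place of
$\nu_h$ and $A$. They show that $M$ has no zeros and that $\Omega$ is an
annulus. Thus $X$ is a conformal free boundary minimal immersion into the
unit ball, with unit normal $x$ and support function $u$. It multiplies
boundary length by $-k_g$. The form
$\int_\Omega|\nabla f|^2+\int_{\partial\Omega}k_gf^2$ has index one, which
says that the first nonzero Steklov eigenvalue of $X$ is one. Hence $X$ is
the critical catenoid, and $u$ is the Alt--Caffarelli solution.

Conversely, for that solution $x$ is the Gauss map of the critical
catenoid. By conformal invariance of the Dirichlet integral, $Q_\Omega$ is
the index form of the catenoid. Its index is therefore four.
\end{proof}

\end{document}
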